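\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\se}{\mathsf e}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[The global Kashiwara--Vergne problem for symmetric spaces]{Dynamical $r$-matrices, Horn's problem and the global Kashiwara--Vergne problem for symmetric spaces}
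\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1986, Rouvi\`ere showed that near the origin of a symmetric space, the convolution of invariant distributions becomes Euclidean convolution once an analytic weight, the $\se$-function, is inserted. We prove that a positive analytic $\se$-function exists globally on every Riemannian symmetric space of noncompact type. Viewed as a function of a Euclidean triangle, it is bounded above and below by powers of one plus the length of the shortest side. The construction integrates the Alekseev--Meinrenken dynamical $r$-matrix along geodesics. As a consequence, for every real semisimple group the additive and multiplicative Horn laws agree up to an explicit Jacobian and a polynomially bounded factor, uniformly in all the data.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
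The Kashiwara--Vergne method \cite{KV,AM2} compares convolution on a Lie group with convolution on its Lie algebra. Rouvi\`ere \cite{R1,R2} extended it to symmetric spaces. There the two convolutions differ by a function $\se(X,Y)$ of two tangent vectors, which also governs the invariant differential operators and the mean value operators. He constructed this function near the origin for every symmetric space. Another construction, also of a local nature, was given by Cattaneo--Torossian \cite{CT}.

For a Riemannian symmetric space $G/K$ of noncompact type the exponential map is a diffeomorphism, and the problem arises of finding an $\se$-function on the whole space. Two cases are known. If $G$ is complex, one can take $\se=1$. This is the noncompact form of the wrapping theorem of Dooley--Wildberger \cite{DW}, see \cite{Kl,AMW,R2}. In rank one, Rouvi\`ere \cite{R2} obtained $\se$ from the explicit product formula of Flensted-Jensen and Koornwinder \cite{FK}. For general real groups of higher rank the product formula has a kernel at regular points \cite{GS}, but this kernel is not explicit. Its Euclidean counterpart already has interior singularities for real symmetric $3\times3$ matrices \cite{CZ}. To our knowledge, both the existence of a global $\se$-function and its size have remained open in this generality.

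In this paper we prove existence for all $G/K$, and we show that $\se$ has no exponential growth or decay. The precise statements follow.

Let $G$ be a connected noncompact real semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $\g=\fk\oplus\fp$ the Cartan decomposition. We write $k\cdot X$ for $\Ad(k)X$, $o$ for the origin of $G/K$, and $\Exp X=e^Xo$ for $X\in\fp$. Define $\mu:\fp\times\fp\to\fp$ and $j:\fp\to\R_{>0}$ by
\[
e^X\Exp Y=\Exp\mu(X,Y),\qquad j(X)={\det}_{\fp}\Big(\frac{\sinh\ad X}{\ad X}\Big)^{1/2}.
\]

\subsection*{Global $\se$-functions}
\begin{defi}
A global $\se$-function is a real analytic function $\se$ on $\fp\times\fp$, invariant under the diagonal action of $K$, such that
\begin{equation}\label{eq:prod}
j(X)j(Y)\int_K\frac{\varphi}{j}\big(\mu(X,k\cdot Y)\big)\,dk=\int_K\se(X,k\cdot Y)\,\varphi(X+k\cdot Y)\,dk
\end{equation}
for all $X,Y\in\fp$ and all continuous $K$-invariant functions $\varphi$ on $\fp$.
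\end{defi}

This is the pointwise form of Rouvi\`ere's convolution formula. Transfer functions from $\fp$ to $G/K$ by $\widetilde\varphi(\Exp X)=\varphi(X)/j(X)$, and distributions by $\langle\widetilde u,\widetilde\varphi\rangle=\langle u,\varphi\rangle$. Then \eqref{eq:prod} says that
\begin{equation}\label{eq:conv}
\langle\widetilde u*\widetilde v,\widetilde\varphi\rangle=\big\langle u(X)\otimes v(Y),\ \se(X,Y)\varphi(X+Y)\big\rangle
\end{equation}
for all $K$-invariant distributions $u,v$ on $\fp$, one of which has compact support. In Section \ref{sec:e} we prove

\begin{thm}\label{th:main}
Every Riemannian symmetric space of noncompact type has a global $\se$-function with the following properties.
\begin{enumerate}
\item[(a)] There are constants $C,N>0$, depending only on $\g$, such that for all $X,Y\in\fp$
\[
C^{-1}(1+l)^{-N}\le\se(X,Y)\le C(1+l)^N,\qquad l=\min\{|X|,|Y|,|X+Y|\}.
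\]
\item[(b)] It is symmetric in the three vectors $X$, $Y$ and $-X-Y$.
\item[(c)] $\se(X,Y)=1$ whenever $[X,Y]=0$.
\end{enumerate}
\end{thm}

One cannot take $N=0$ in general, as real hyperbolic spaces show (Example \ref{ex:hyp}).

\subsection*{Linearization via the dynamical $r$-matrix}
As in the local theory, $\se$ comes from the Jacobian of a map which turns $\mu$ into addition. In Sections \ref{sec:lin} and \ref{sec:jac} we prove

\begin{thm}\label{th:lin}
There is a $K$-equivariant real analytic diffeomorphism $\Phi$ of $\fp\times\fp$, of the form $\Phi(X,Y)=(h_0\cdot X,h_1\cdot Y)$ with analytic maps $h_0,h_1:\fp\times\fp\to K$, such that
\begin{enumerate}
\item[(a)] $\mu(\Phi(X,Y))=X+Y$;
\item[(b)] for some $N$ depending only on $\g$, the function
\[
\se_0(X,Y)=\frac{j(X)j(Y)}{j(X+Y)}\det D\Phi(X,Y)
\]
satisfies $|\log\se_0(X,Y)|\le N\log(1+|X+Y|)$, and it equals $1$ if $[X,Y]=0$.
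\end{enumerate}
\end{thm}

The idea of obtaining $\Phi$ from a flow in a scaling parameter is due to Kashiwara--Vergne \cite{KV}. It was applied to symmetric spaces by Rouvi\`ere \cite{R1}, and globally, for the Iwasawa projection, by Duistermaat \cite{Du}. Explicit flows for quadratic Lie algebras appear in \cite{Ve,AM1}. The closest global results come from Poisson geometry. Alekseev--Meinrenken--Woodward \cite{AMW} linearized products of dressing orbits for complex $G$, compatibly with suitable involutions, and Evens--Lu \cite{EL} applied their theorem to quasi-split real forms. This gives part (a) on a fixed pair of orbits for those groups. For complex $G$ the symplectic form also determines the Jacobian. For real $G$ the orbits are Lagrangian submanifolds of the complex ones, and that argument gives no information on volume.

The main new point is therefore (b). We use the $\fk$-valued $1$-form
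\[
\cA=L(\ad Z)\,dZ,\qquad L(x)=\coth x-\frac1x,
\]
on $\fp$. Up to normalization, $L(\ad Z)$ is the dynamical $r$-matrix of \cite{AM0}. Our flow dilates two sides of a geodesic triangle, and rotates one of them against the other by the integral of $\cA$ along the third side. Its divergence is an integral along that side. We evaluate this integral up to an error, and we bound the error by counting zeros of exponential sums.

\subsection*{Relation to Horn's problem}
Let $\fa_+$ be a closed Weyl chamber in a maximal abelian subspace of $\fp$, and $\rho$ the half sum of the positive restricted roots, counted with multiplicity. For $Z\in\fp$ and $g\in G$ define $Z^+,g^+\in\fa_+$ by $Z\in K\cdot Z^+$ and $g\in Ke^{g^+}K$. Given $X_1,\dots,X_n\in\fa_+$ and independent Haar distributed $k_2,\dots,k_n\in K$, let
\[
m^{\rm add}=\text{law of }(X_1+k_2\cdot X_2+\dots+k_n\cdot X_n)^+,\qquad
m^{\rm mult}=\text{law of }(e^{X_1}k_2e^{X_2}\cdots k_ne^{X_n})^+.
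\]
For $G={\rm SL}_d(\R)$ these are the laws of the eigenvalues of a sum of symmetric matrices, and of the logarithms of the singular values of a product. The equality of their supports is Thompson's conjecture. It was proved by Klyachko \cite{Kl} for complex groups and by Kapovich--Leeb--Millson \cite{KLM} in general, see also \cite{AMW,EL}. In Section \ref{sec:horn} we compare the laws themselves.

\begin{thm}\label{th:horn}
The two laws are mutually absolutely continuous. With $C,N$ as in Theorem \ref{th:main},
\[
M^{-1}\le\frac{j(X_1)\cdots j(X_n)}{j(H)}\,\frac{dm^{\rm mult}}{dm^{\rm add}}(H)\le M,\qquad M=\prod_{i=2}^nC(1+|X_i|)^N,
\]
for $m^{\rm add}$-almost every $H$. As $t\to\infty$, the vectors $t^{-1}(e^{tX_1}k_2e^{tX_2}\cdots k_ne^{tX_n})^+$ satisfy a large deviation principle with speed $t$. The rate function is $\rho(X_1+\dots+X_n-H)$ on the support of $m^{\rm add}$, and $+\infty$ elsewhere.
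\end{thm}

The $X_i$ need not be regular. The comparison holds up to the boundary of the support and across the singularities of the densities.

\subsection*{Other related problems}
We do not determine the best exponent $N$, and the value given by our proof is very large. We also do not estimate the derivatives of $\se$. Polynomial bounds for them would be the natural way to extend \eqref{eq:conv} to Schwartz spaces.

\section{Geodesics in exponential coordinates}\label{sec:geo}
Let $\theta$ be the Cartan involution and $B$ the Killing form. We use the inner product $-B(u,\theta v)$ on $\g$. From now on $C$, and the constants implied by $O(\cdot)$, depend only on $\g$. We write $u_\fp$ for the $\fp$-component of $u\in\g$, and $\tr_\fp$, $\tr_\fk$ for traces over $\fp$ and $\fk$.

\subsection{Functions of $\ad Z$}
For $Z\in\fp$ the operator $z=\ad Z$ is symmetric and exchanges $\fk$ and $\fp$. If $f$ is real analytic on $\R$, then $f(z)$ depends analytically on $Z$. It preserves $\fk$ and $\fp$ if $f$ is even, and exchanges them if $f$ is odd. Removable singularities are always filled in. The operator $z^2$ has the same nonzero eigenvalues on $\fk$ and on $\fp$, so
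\begin{equation}\label{eq:kp}
\tr_\fk f(z)=\tr_\fp f(z)\qquad\text{if $f$ is even and } f(0)=0.
\end{equation}

Write $u=\sum_\alpha u_\alpha$ for the orthogonal decomposition of $u\in\g$ into eigenvectors of $z$, indexed by the eigenvalues $\alpha\in\R$. Then $z$ acts on $[v_\beta,u_\alpha]$ by $\alpha+\beta$. Put $f[a,b]=(f(a)-f(b))/(a-b)$ and $f[a,a]=f'(a)$. The formula for the derivative of a function of a symmetric matrix \cite[Section V.3]{Bh} reads
\begin{equation}\label{eq:DK}
\frac{d}{d\epsilon}\Big|_{0}f\big(\ad(Z+\epsilon v)\big)u=\sum_{\alpha,\beta}f[\alpha+\beta,\alpha]\,[v_\beta,u_\alpha],\qquad v\in\fp,\ u\in\g.
\end{equation}
Such sums have at most $(\dim\g)^2$ terms. Hence, uniformly in $Z$,
\begin{equation}\label{eq:mult}
\Big|\sum_{\alpha,\beta}h(\alpha,\beta)[v_\beta,u_\alpha]\Big|\le C\sup|h|\;|u|\,|v|.
\end{equation}

\subsection{A moving frame}
An element $g\in G$ identifies $\fp$ with the tangent space at $go$, and we call this identification the frame $g$. We use the following standard facts \cite[Chapter IV]{He}.
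\begin{itemize}
\item In the frame $e^Z$, the differential of $\Exp$ at $Z$ is $\sinh z/z$.
\item In the frame $g$, the Killing field of $\xi\in\g$ has the value $(\Ad(g^{-1})\xi)_\fp$.
\item For $W\in\fp$, the frame $ge^{sW}$ is parallel along the geodesic $g\Exp(sW)$. In this frame the Jacobi equation is $\ddot J=(\ad W)^2J$.
\end{itemize}
By the first two facts, if the point $\Exp Z$ moves with the velocity of the Killing field $\xi$, then $Z$ moves with velocity
\begin{equation}\label{eq:killing}
\frac{z}{\sinh z}\,(e^{-z}\xi)_\fp .
\end{equation}

Let $X_0,X_1\in\fp$, and set
\[
W=W(X_0,X_1)=\mu(-X_0,X_1),\qquad g_s=e^{X_0}e^{sW}.
\]
Then $g_so$, $0\le s\le1$, is the geodesic from $\Exp X_0$ to $\Exp X_1$. Define $Z(s)\in\fp$ and $k(s)\in K$ by $g_s=e^{Z(s)}k(s)$, and put
\[
\eta(s)=k(s)\cdot W,\qquad\hat Z(s)=k(s)^{-1}\cdot Z(s).
\]
All of these are analytic in $(s,X_0,X_1)$ and $K$-equivariant. We abbreviate
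\[
z=\ad Z(s),\qquad y=\ad\eta(s),\qquad\hat z=\ad\hat Z(s),\qquad w=\ad W.
\]
Thus $\Ad k(s)$ conjugates the pair $(\hat z,w)$ to the pair $(z,y)$. A dot denotes $d/ds$, and components $u_\alpha$ always refer to $z$.

\begin{lem}\label{le:frame}
We have $\dot Z=\frac{z}{\sinh z}\eta$. Moreover, for real analytic $f$ and $u\in\g$,
\begin{equation}\label{eq:frame}
\Ad(k)\Big(\frac{d}{ds}f(\hat z)\Big)\Ad(k)^{-1}u=\sum_{\alpha,\beta}f[\alpha+\beta,\alpha]\,\beta\coth\beta\;[\eta_\beta,u_\alpha].
\end{equation}
\end{lem}
\begin{proof}
The velocity of the geodesic is $W$ in the frame $g_s$, hence $\eta$ in the frame $e^Z$. This gives the first formula. The point $\Exp(-\hat Z)=g_s^{-1}o=e^{-sW}\Exp(-X_0)$ moves by the Killing field $-W$. By \eqref{eq:killing}, $\frac{d}{ds}\hat Z=\hat z\coth(\hat z)W$. Now conjugate by $k$ and apply \eqref{eq:DK}.
\end{proof}

\subsection{The transversal length}
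Write $\eta=\eta_0+\eta^\perp$, where $\eta_0$ is the component in $\ker z$. Both summands lie in $\fp$, because $\ker z$ is $\theta$-stable. The transversal length of the geodesic segment is
\[
\Lambda(X_0,X_1)=\int_0^1|\eta^\perp(s)|\,ds .
\]
It stays bounded however long the segment is.

\begin{pro}\label{pr:length}
We have $\Lambda(X_0,X_1)\le C\min\{1,|W|\}$. If $[X_0,X_1]=0$, then $\Lambda(X_0,X_1)=0$.
\end{pro}
\begin{proof}
Clearly $\Lambda\le|W|$. If $X_0$ and $X_1$ commute, then $\eta=X_1-X_0$ and $Z=X_0+s\eta$, so $\eta^\perp=0$. It remains to show that $\Lambda\le C$. We compare $\Lambda$ with the length of the curve $T(s)=\tanh\hat z$ in ${\rm End}(\g)$, for the Hilbert--Schmidt norm.

Fix $s$. Choose a maximal abelian subspace $\fa\subset\fp$ containing $Z(s)$, with an orthonormal basis $H_i$. For $f=\tanh$ and $\alpha=0$ the coefficient in \eqref{eq:frame} is $1$, so the operator there sends $H_i$ to $[\eta,H_i]$. Let $\eta^\lambda$ be the component of $\eta$ in the root space of a restricted root $\lambda$. Then
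\[
\|\dot T\|^2\ge\sum_i|[H_i,\eta]|^2=\sum_\lambda|\lambda|^2|\eta^\lambda|^2 .
\]
Since $\eta^\perp$ is the sum of the $\eta^\lambda$ with $\lambda(Z)\ne0$, we get $|\eta^\perp|\le C\|\dot T\|$.

Next, $\Ad(g_s)=\Ad(k)e^{\hat z}$ gives $e^{2\hat z}=\Ad(g_s)^{t}\Ad(g_s)=e^{sw}Pe^{sw}$, where $P=e^{2\ad X_0}$. Therefore
\[
T(s)=1-2e^{-sw}(P+e^{-2sw})^{-1}e^{-sw}.
\]
Let $d=\dim\g$ and take an orthonormal eigenbasis of $w$. By Cramer's rule, each entry of $T-1$ is a quotient $f_1/f_2$, where $f_2>0$ and each $f_i$ is a real linear combination of at most $2^d$ functions $e^{cs}$ with $c\in\R$. The numerator of its derivative is a combination of at most $4^d$ such functions. By Rolle's theorem and induction on the number of terms, it vanishes identically or has fewer than $4^d$ real zeros. So each entry of $T$ has at most $4^d$ intervals of monotonicity. The entries lie in $[-1,1]$, and hence $\int_0^1\|\dot T\|\,ds\le2d^24^d$.
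\end{proof}

\section{Linearization via the dynamical $r$-matrix}\label{sec:lin}
In this section we construct $\Phi$ and prove Theorem \ref{th:lin}(a). Put
\[
q(x)=xL(x)=x\coth x-1 .
\]
This function is even and vanishes at $0$. Its derivatives are
\[
q'(x)=\coth x-\frac{x}{\sinh^2x},\qquad q''(x)=\frac{2q(x)}{\sinh^2x}.
\]
In particular $q'$ is odd and bounded, and $0<q''(x)\le Ce^{-|x|}$. Direct substitution gives
\begin{align}
(1+L(x))\frac{x}{\sinh x}&=\frac{xe^x-\sinh x}{\sinh^2x}=e^x\big(1-q'(x)\big),\label{eq:q1}\\
q'(x)\coth x&=1-\tfrac12q''(x).\label{eq:q2}
\end{align}

\subsection{A vector field which dilates triangles}
In the notation of Section \ref{sec:geo}, define
\[
\kappa(X_0,X_1)=\int_0^1L(z)\dot Z\,ds,\qquad
\nu(X_0,X_1)=\int_0^1\frac{\sinh((1-s)w)}{\sinh w}\,q'(\hat z)W\,ds .
\]
Thus $\kappa$ is the integral of $\cA$ along the geodesic. Since $L$ and $q'$ are odd, $\kappa$ and $\nu$ take values in $\fk$ and vanish on commuting pairs. Both maps are analytic and $K$-equivariant. Consider the vector fields on $\fp\times\fp$
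\[
E(X_0,X_1)=(X_0,X_1),\qquad U(X_0,X_1)=\big([\nu,X_0],\,[\nu+\kappa,X_1]\big).
\]

\begin{pro}\label{pr:dilate}
The derivative of $W(X_0,X_1)$ along $E+U$ is $W(X_0,X_1)$.
\end{pro}
\begin{proof}
Along $E+U$, the point $\Exp X_1$ moves by the Killing field $X_1+\nu+\kappa$, and the element $g_0=e^{X_0}$ has derivative $(X_0+\nu)g_0-g_0\nu$. So the point $\Exp W=g_0^{-1}\Exp X_1$ moves by the Killing field
\[
\xi=\nu+\Ad(g_0^{-1})(X_1-X_0+\kappa).
\]
By Lemma \ref{le:frame} and \eqref{eq:q1},
\[
X_1-X_0+\kappa=\int_0^1(1+L(z))\dot Z\,ds=\int_0^1e^z\big(1-q'(z)\big)\eta\,ds=\int_0^1\Ad(g_s)\big(W-q'(\hat z)W\big)\,ds .
\]
Hence
\[
\xi=\nu+W-\int_0^1e^{sw}q'(\hat z)W\,ds .
\]
We apply \eqref{eq:killing} at the point $\Exp W$. The first two terms of $\xi$ contribute $[\nu,W]$ and $W$. For $\zeta\in\fk$ we have $(e^{-w}e^{sw}\zeta)_\fp=-\sinh((1-s)w)\zeta$, so the third term contributes $w\nu=[W,\nu]$. The sum is $W$.
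\end{proof}

\subsection{The flow}\label{sec:flow}
Write ${\bf X}=(X_0,X_1)$. Since $\kappa$ and $\nu$ vanish at the origin, the vector field
\[
U_t({\bf X})=t^{-2}U(t{\bf X})=\big([t^{-1}\nu(t{\bf X}),X_0],\,[t^{-1}(\nu+\kappa)(t{\bf X}),X_1]\big)
\]
is analytic in $(t,{\bf X})\in\R\times\fp\times\fp$. It is tangent to the compact orbits of $K\times K$. So its flow $\psi_t$, with $\psi_0={\rm id}$, exists for all $t$ and consists of $K$-equivariant analytic diffeomorphisms. Put
\[
c(t)=t\,\psi_t({\bf X}).
\]
Then $\psi_t({\bf X})=(h_0(t)\cdot X_0,h_1(t)\cdot X_1)$, where $h_0,h_1$ are the solutions in $K$ of
\[
h_0'h_0^{-1}=t^{-1}\nu(c(t)),\qquad h_1'h_1^{-1}=t^{-1}(\nu+\kappa)(c(t)),\qquad h_0(0)=h_1(0)=1 .
\]
They depend analytically on ${\bf X}$.

\begin{proof}[Proof of Theorem \ref{th:lin}(a)]
The curve $c$ satisfies $tc'(t)=(E+U)(c(t))$. By Proposition \ref{pr:dilate}, $t^{-1}W(c(t))$ is constant for $t>0$. Its limit at $t=0$ is $X_1-X_0$, so
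\begin{equation}\label{eq:Wc}
W(c(t))=t(X_1-X_0).
\end{equation}
Let $\iota(X,Y)=(-X,Y)$ and define $\Phi=\iota\circ\psi_1\circ\iota$. This map has the required form, and $\mu(\Phi(X,Y))=W(\psi_1(-X,Y))=X+Y$.
\end{proof}

\section{The Jacobian of the linearization}\label{sec:jac}
In this section we compute the divergence of $U$ up to a bounded error, and deduce Theorem \ref{th:lin}(b). Set
\[
\chi(X)=\tr_\fp q(\ad X).
\]
This function is $K$-invariant. Since $q(x)=x\frac{d}{dx}\log\frac{\sinh x}{x}$, we have
\begin{equation}\label{eq:logj}
\log j(X)=\frac12\int_0^1\chi(tX)\,\frac{dt}{t}.
\end{equation}

\subsection{The differential of $\cA$}
Let $\Omega$ be the $2$-form $d\cA$ written in the frame $e^Z$, that is,
\[
\Omega(u,v)=d\cA_Z\Big(\frac{z}{\sinh z}u,\frac{z}{\sinh z}v\Big)\in\fk,\qquad u,v\in\fp.
\]

\begin{lem}\label{le:Omega}
Uniformly in $Z\in\fp$,
\[
|\cosh(z)\,\Omega(u,v)|+|\sinh(z)\,\Omega(u,v)|\le C|u|\,|v| .
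\]
If $[Z,v]=0$, then $\Omega(u,v)=-\ad(v)\dfrac{q'(z)}{\sinh z}u$.
\end{lem}
\begin{proof}
By \eqref{eq:DK},
\[
d\cA_Z(u,v)=\sum_{\alpha,\beta}\big(L[\alpha+\beta,\beta]+L[\alpha+\beta,\alpha]\big)[u_\alpha,v_\beta].
\]
For $\alpha\beta\neq0$ the coefficient equals $(q(\alpha+\beta)-q(\alpha)-q(\beta))/(\alpha\beta)$. Thus
\[
\Omega(u,v)=\sum_{\alpha,\beta}\omega(\alpha,\beta)[u_\alpha,v_\beta],\qquad
\omega(\alpha,\beta)=\frac{q(\alpha+\beta)-q(\alpha)-q(\beta)}{\sinh\alpha\,\sinh\beta},
\]
where $\omega$ is extended to $\R^2$ by continuity. The second assertion follows from $\omega(\alpha,0)=q'(\alpha)/\sinh\alpha$.

For the first assertion it suffices, by \eqref{eq:mult}, to bound $\cosh(\alpha+\beta)\,\omega(\alpha,\beta)$. This function is symmetric, and it is unchanged when both variables change sign. So we may assume that $\alpha\ge|\beta|>0$. The numerator of $\omega$ is
\[
I=\int_0^\beta\!\!\int_0^\alpha q''(x+x')\,dx\,dx',\qquad\text{where } 0<q''(x)\le Ce^{-|x|}.
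\]
If $\beta>0$, then
\[
\cosh(\alpha+\beta)|I|\le C(e^\alpha-1)(e^\beta-1)\le4C\sinh\alpha\sinh\beta .
\]
If $\beta<0$, then $|I|\le C|\beta|\min\{\alpha,2\}$ and $\cosh(\alpha+\beta)\le\cosh\alpha$. The bound follows in this case because $\beta/\sinh\beta$ and $\min\{\alpha,2\}\coth\alpha$ are bounded.
\end{proof}

\subsection{The divergence}
\begin{pro}\label{pr:div}
The divergence of $U$ with respect to Lebesgue measure on $\fp\times\fp$ is
\[
\dv U(X_0,X_1)=\tfrac12\big(\chi(W)-\chi(X_0)-\chi(X_1)\big)+O\big(\Lambda(X_0,X_1)\big).
\]
\end{pro}
\begin{proof}
We first write the divergence as an integral along the geodesic. Then we show that, up to $O(|\eta^\perp|)$, the integrand has an explicit integral.

\smallskip
\noindent{\it Step 1: reduction to a trace.}
For a smooth $K$-equivariant map $f:\fp\times\fp\to\fk$ and $i=0,1$, let $A_i(f)\in{\rm End}(\fk)$ send $\zeta$ to the derivative of $f$ with respect to $X_i$ in the direction $[\zeta,X_i]$. For constant $\zeta$ the vector field $[\zeta,X_i]$ has no divergence. Expanding $f$ in a basis of $\fk$, we see that the vector field $[f,X_i]$ on the $i$th factor has divergence $\tr_\fk A_i(f)$. By equivariance, $A_0(f)+A_1(f)$ is the map $\zeta\mapsto[\zeta,f]$, which has trace zero. So the contributions of $\nu$ cancel, and
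\[
\dv U=\tr_\fk A_1(\kappa).
\]

\smallskip
\noindent{\it Step 2: variation of the geodesic.}
Keep $X_0$ fixed and rotate $X_1$ by $\zeta\in\fk$. In the frame $g_s$, the resulting Jacobi field has $J(0)=0$ and $J(1)=(\Ad(g_1^{-1})\zeta)_\fp$. Hence $J(s)=\frac{\sinh(sw)}{\sinh w}J(1)$. Since $g_1=e^{Z}e^{(1-s)\eta}k$, its value in the frame $e^{Z(s)}$ is
\begin{equation}\label{eq:jacobi}
J_\zeta=\frac{\sinh(sy)}{\sinh y}\big(e^{-(1-s)y}e^{-z}\zeta\big)_\fp=-\big(a_s(y)\sinh z+b_s(y)\cosh z\big)\zeta ,
\end{equation}
where
\begin{align*}
a_s(x)&=\frac{\sinh(sx)\cosh((1-s)x)}{\sinh x}=\frac{\sinh x+\sinh((2s-1)x)}{2\sinh x},\\
b_s(x)&=\frac{\sinh(sx)\sinh((1-s)x)}{\sinh x}=\frac{\cosh x-\cosh((2s-1)x)}{2\sinh x}.
\end{align*}
For $0\le s\le1$ both functions are bounded by $1$ in absolute value. They satisfy
\begin{equation}\label{eq:ab}
xa_s(x)=\tfrac12x-\tfrac12\dot b_s(x),\qquad b_0=b_1=0,\qquad\int_0^1xb_s(x)\,ds=\tfrac12q(x).
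\end{equation}

The variation of the line integral $\kappa=\int\cA$ is a boundary term plus an integral of $d\cA$:
\[
A_1(\kappa)\zeta=L(\ad X_1)[\zeta,X_1]+\int_0^1\Omega(J_\zeta,\eta)\,ds .
\]
The boundary term is $-q(\ad X_1)\zeta$. We take the trace, using \eqref{eq:kp} for the boundary term, and \eqref{eq:jacobi} and cyclicity for the integral. This gives
\begin{equation}\label{eq:divtau}
\dv U=-\chi(X_1)+\int_0^1\tau(s)\,ds,
\end{equation}
where
\[
\tau(s)=-\tr_\fp\Big(u\mapsto\big(a_s(y)\sinh z+b_s(y)\cosh z\big)\Omega(u,\eta)\Big).
\]

\smallskip
\noindent{\it Step 3: the integrand.}
We write $\equiv$ for equality up to $O(|\eta^\perp(s)|)$. The operator $y_0=\ad\eta_0$ commutes with $z$, and $y_0\equiv y$. By the bound in Lemma \ref{le:Omega}, we may replace $\Omega(u,\eta)$ by $\Omega(u,\eta_0)$ in $\tau$. The formula in that lemma then gives
\[
\tau\equiv\tr_\fp\big(a_s(y)\,y_0\,q'(z)\big)+\tr_\fp\big(b_s(y)\,y_0\,q'(z)\coth z\big).
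\]
The operators $a_s(y)$, $b_s(y)$, $q'(z)$ and $q'(z)\coth z$ are uniformly bounded, so we may replace $y_0$ by $y$. By \eqref{eq:q2} and \eqref{eq:ab},
\begin{equation}\label{eq:tau}
\tau\equiv\tfrac12\tr_\fp\big(yq'(z)\big)+\tr_\fp\big(yb_s(y)\big)-\tfrac12\Big[\tr_\fp\big(\dot b_s(y)q'(z)\big)+\tr_\fp\big(b_s(y)\,y\,q''(z)\big)\Big].
\end{equation}
Here $\dot b_s(y)$ is the function $\partial b_s/\partial s$ evaluated at $y$. We treat the three terms in turn.

For the first, Lemma \ref{le:frame} gives $\dot Z=\eta_0+\frac{z}{\sinh z}\eta^\perp$, and the divided differences of $q$ are bounded. By \eqref{eq:DK} and \eqref{eq:mult},
\[
\frac{d}{ds}\chi(Z)\equiv\tr_\fp\big(y_0q'(z)\big)\equiv\tr_\fp\big(yq'(z)\big).
\]

The second term equals $\tr_\fp(wb_s(w))$. By \eqref{eq:ab} its integral is $\frac12\chi(W)$.

For the third, consider
\[
F(s)=\tr_\fp\big(b_s(w)q'(\hat z)\big),
\]
which vanishes at $s=0$ and $s=1$. As $w$ is constant, differentiating and then conjugating by $k$ gives
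\[
\dot F=\tr_\fp\big(\dot b_s(y)q'(z)\big)+\tr_\fp\big(b_s(y)R\big),
\]
where $R$ is the operator \eqref{eq:frame} for $f=q'$. The terms of $R$ with $\beta=0$ add up to $y_0q''(z)$. The other terms involve only $\eta^\perp$. Their coefficients $(q'(\alpha+\beta)-q'(\alpha))\coth\beta$ are bounded, because $q'$ and $q''$ are bounded. So $R\equiv yq''(z)$, and the square bracket in \eqref{eq:tau} is $\equiv\dot F$.

Integrating \eqref{eq:tau}, we find
\[
\int_0^1\tau\,ds=\tfrac12\big(\chi(X_1)-\chi(X_0)\big)+\tfrac12\chi(W)+O(\Lambda).
\]
Together with \eqref{eq:divtau}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lin}(b)]
Take ${\bf X}=(-X,Y)$ and let $c(t)=t\psi_t({\bf X})$. We have $\dv U_t({\bf X})=t^{-1}(\dv U)(t{\bf X})$, so Liouville's formula gives
\[
\log\det D\Phi(X,Y)=\int_0^1(\dv U)(c(t))\,\frac{dt}{t}.
\]
The two components of $c(t)$ are $K$-conjugate to $-tX$ and $tY$, and $W(c(t))=t(X+Y)$ by \eqref{eq:Wc}. Hence Proposition \ref{pr:div} and \eqref{eq:logj} yield
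\begin{equation}\label{eq:loge}
|\log\se_0(X,Y)|\le C\int_0^1\Lambda(c(t))\,\frac{dt}{t}.
\end{equation}
Put $r=|X+Y|$. By Proposition \ref{pr:length},
\[
\Lambda(c(t))\le C\min\{1,tr\}\le\frac{2Ctr}{1+tr}.
\]
So the right hand side of \eqref{eq:loge} is at most a constant multiple of $\log(1+r)$. If $[X,Y]=0$, then $U_t({\bf X})=0$ for all $t$. In that case $c(t)=t{\bf X}$ and $\Lambda(c(t))=0$, so $\se_0(X,Y)=1$.
\end{proof}

\section{Global $\se$-functions}\label{sec:e}
We first show that $\se_0$ is a global $\se$-function, and then average it over the sides of the triangle.

Identify $\fp\times\fp$ with
\[
\mathcal T=\{(X_1,X_2,X_3)\in\fp^3\mid X_1+X_2+X_3=0\}.
\]
The group $S_3$ acts on $\mathcal T$ and preserves the measure $dX_1dX_2$. We normalize the Haar measure of $G$ by $dg=j(X)^2dX\,dk$ for $g=e^Xk$. For a $K$-invariant function $u$ on $\fp$, we regard $\widetilde u$ as a bi-$K$-invariant function on $G$.

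\begin{lem}\label{le:triple}
A $K$-invariant analytic function $\se$ on $\mathcal T$ is a global $\se$-function if and only if
\begin{equation}\label{eq:triple}
(\widetilde u_1*\widetilde u_2*\widetilde u_3)(1)=\int_{\mathcal T}u_1(X_1)u_2(X_2)u_3(X_3)\,\se(X_1,X_2)\,dX_1dX_2
\end{equation}
for all $K$-invariant $u_1,u_2,u_3\in C_c(\fp)$. The set of global $\se$-functions contains $\se_0$ and is stable under $S_3$.
\end{lem}
\begin{proof}
Put $\varphi(Z)=u_3(-Z)$. The left hand side of \eqref{eq:triple} is $\iint\widetilde u_1(g)\widetilde u_2(h)\widetilde u_3((gh)^{-1})\,dg\,dh$, which equals
\begin{equation}\label{eq:lhs}
\iint u_1(X)u_2(Y)\,j(X)j(Y)\,\frac{\varphi}{j}\big(\mu(X,Y)\big)\,dX\,dY .
\end{equation}
So \eqref{eq:triple} is the integral of \eqref{eq:prod} against $u_1(X)u_2(Y)$. Both sides of \eqref{eq:prod} are continuous and $K\times K$-invariant in $(X,Y)$, so they are determined by these integrals. Since $K$ is compact, it is enough to test \eqref{eq:prod} on compactly supported $\varphi$. This proves the equivalence.

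Now change variables by $\Phi$ in \eqref{eq:lhs}. The factor $u_1(X)u_2(Y)j(X)j(Y)$ is unchanged, and $\mu(X,Y)$ becomes $X+Y$. We obtain \eqref{eq:triple} for $\se_0$. Finally, convolution of bi-$K$-invariant functions is commutative. Thus the left hand side of \eqref{eq:triple} is symmetric in $u_1,u_2,u_3$, which gives the stability under $S_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $N$ from Theorem \ref{th:lin}, and let $\varpi(X)=(1+|X|^2)^{-N/2}$. Define on $\mathcal T$
\[
\se=\sum_{\pi\in S_3}p_\pi\,\se_0(X_{\pi(1)},X_{\pi(2)}),\qquad
p_\pi=\frac{\varpi(X_{\pi(3)})}{2\big(\varpi(X_1)+\varpi(X_2)+\varpi(X_3)\big)}.
\]
The weights $p_\pi$ are analytic on $\mathcal T$, have sum $1$, and depend only on the three lengths $|X_i|$. By Lemma \ref{le:triple}, each function $\se_0(X_{\pi(1)},X_{\pi(2)})$ satisfies \eqref{eq:prod}. Apply this identity to the test function $Z\mapsto p_\pi(|X|,|Y|,|Z|)\varphi(Z)$ and sum over $\pi$. It follows that $\se$ satisfies \eqref{eq:prod}.

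Property (b) holds by construction, and (c) follows from the same property of $\se_0$. For (a), Theorem \ref{th:lin} gives
\[
\varpi(X_{\pi(3)})\,\se_0(X_{\pi(1)},X_{\pi(2)})\le2^{N/2}.
\]
The denominator of $p_\pi$ is at least $2(1+l)^{-N}$, so $\se\le3\cdot2^{N/2}(1+l)^N$. On the other hand, fix a shortest side. The two permutations for which it is $X_{\pi(3)}$ have total weight at least $1/3$, and therefore $\se\ge\frac13(1+l)^{-N}$.
\end{proof}

\begin{rmk}
By the definition of convolution, the left hand side of \eqref{eq:conv} is the pairing of $u\otimes v$ with $j(X)j(Y)(\varphi/j)(\mu(X,Y))$. Both sides of \eqref{eq:conv} are $K$-invariant distributions in $\varphi$, so we may take $\varphi$ invariant. Averaging over $K\times K$ then reduces \eqref{eq:conv} to \eqref{eq:prod}. In particular, for $K$-invariant $u,v\in C_c(\fp)$,
\[
j(Z)\,(\widetilde u*\widetilde v)(\Exp Z)=\int_\fp u(X)v(Z-X)\,\se(X,Z-X)\,dX .
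\]
If $u,v\ge0$, this agrees with the Euclidean convolution $(u*v)(Z)$ within a factor $C(1+|Z|)^N$, which does not depend on $u$ and $v$.
\end{rmk}

\begin{ex}\label{ex:hyp}
Let $G/K$ be the real hyperbolic space of dimension $d\ge3$, with lengths normalized so that the curvature is $-1$. A triangle in $\fp$ is determined up to $K$ by its side lengths $l_1,l_2,l_3$. So \eqref{eq:prod} determines $\se$, and our function is the one computed by Rouvi\`ere \cite{R2}:
\[
\se=\left(\frac{\sigma(p)\,\sigma(p-l_1)\,\sigma(p-l_2)\,\sigma(p-l_3)}{\sigma(l_1)\,\sigma(l_2)\,\sigma(l_3)}\right)^{(d-3)/2},
\]
where $\sigma(x)=\sinh(x)/x$ and $p=(l_1+l_2+l_3)/2$. For equilateral triangles of side $l\to\infty$ it is asymptotic to $(8/(3l))^{(d-3)/2}$. Thus for $d\ge4$ no global $\se$-function satisfies Theorem \ref{th:main}(a) with $N=0$.
\end{ex}

\section{Relation to Horn's problem}\label{sec:horn}
\begin{proof}[Proof of Theorem \ref{th:horn}]
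Identify $K$-invariant functions on $\fp$ with functions on $\fa_+$. For fixed $X$ and $Y$, \eqref{eq:prod} is an equality of two finite measures on $\fa_+$, so it holds for all Borel functions $\varphi\ge0$. Put $M_Y=C(1+|Y|)^N$. Theorem \ref{th:main}(a) gives
\begin{multline}\label{eq:two}
M_Y^{-1}\int_K\varphi(X+k\cdot Y)\,dk\ \le\ j(X)j(Y)\int_K\frac\varphi j\big((e^Xke^Y)^+\big)\,dk\\
\le\ M_Y\int_K\varphi(X+k\cdot Y)\,dk .
\end{multline}
In both the additive and the multiplicative case, the law for $n$ factors is obtained by drawing $X$ from the law for the first $n-1$ factors, and then using the law for the pair $(X,X_n)$. The constant in \eqref{eq:two} does not depend on $X$. So induction on $n$ gives
\[
M^{-1}\int\varphi\,dm^{\rm add}\le j(X_1)\cdots j(X_n)\int\frac\varphi j\,dm^{\rm mult}\le M\int\varphi\,dm^{\rm add}
\]
for all Borel $\varphi\ge0$. This is the first assertion.

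For $x\ge0$ we have $e^x/(1+2x)\le\sinh(x)/x\le e^x$. Hence $\log j(H)=\rho(H)+O(\log(2+|H|))$ on $\fa_+$. Replace each $X_i$ by $tX_i$. The additive law is then dilated by $t$, and $M$ grows at most polynomially in $t$. Since $m^{\rm add}$ has compact support, there is a constant $D$, depending on $\g$ and the $X_i$, with the following property. For all $t\ge2$ and all Borel sets $S\subset\fa_+$, the probability that $t^{-1}(e^{tX_1}k_2\cdots k_ne^{tX_n})^+$ lies in $S$ is within a factor $t^D$ of
\[
\int_Se^{-t\rho(X_1+\dots+X_n-H)}\,dm^{\rm add}(H).
\]
The upper large deviation bound follows by taking the supremum of the integrand over the points of $S$ in the support of $m^{\rm add}$. The lower bound for open $S$ follows because every neighborhood of a point of the support has positive measure.
\end{proof}

\begin{rmk}
For fixed $X_1,\dots,X_n$ the derivative $dm^{\rm mult}/dm^{\rm add}$ is bounded above and below by positive constants. So for each $1\le p\le\infty$, a convolution of orbital measures on $G/K$ has an $L^p$ density if and only if the corresponding convolution on $\fp$ has one.
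\end{rmk}

\end{document}
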